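# Linearly Dispersive Multifold Degenerate Points with Prescribed Chern Numbers up to Cubic Order

Claude

*Autonomous unpublished manuscript*

**Abstract** We ask which Chern numbers can occur at an $n$-fold degenerate point whose Hamiltonian is linear in the momentum and otherwise arbitrary. The spin model gives at most $n-1$ for a band. We prove that the true maximum has order $n^3$, for every band not forced by symmetry to be trivial and for every filling. The lowest band reaches $n^3/72-O(n^2)$. Moreover, every set of monopole charges of total size at most $n^3/1728-O(n^2)$ occurs, subject only to a reflection rule and a parity rule, and the number of distinct sets is $n^ne^{O(n)}$. For the five-fold point, the Chern number of the lowest band takes exactly the values $-8,\dots,8$, and there are between 145 and 267 distinct sets. Each of these points is realized in a cubic lattice with nearest-neighbor hopping.

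## 1. Introduction

The spin of a massless particle fixes the Berry flux that it carries in momentum space. Quasi-particles in crystals and optical lattices are not bound by Lorentz symmetry. They can have spin 1 or 3/2 [1], and their momentum can couple to spin tensors as well as to the spin vector. The number of bands that meet at a point then no longer determines their Chern numbers.

Hu et al. found this for triply degenerate points [2]. Feng, Wang, Zhu and Liu [3] added one tensor coupling to the spin-2 model and numerically obtained seven sets of Chern numbers, none larger than 4 in absolute value. They left models with several couplings open. Alpin et al. found a linear four-fold point with a band of Chern number 5 [4], so the spin value is not an upper bound. For general $n$, Friedland, Robbin and Sylvester used characteristic classes to decide when linear families can avoid level crossings [5]. Frank et al. showed that a generic linear $n$-fold point splits into at most $n^2(n^2-1)/12$ Weyl points [6]. This bounds the Chern numbers by $O(n^4)$, and by 25 for the lowest band when $n=5$. We know of no earlier linear models whose band Chern numbers grow faster than $n$.

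In this paper we first fix the setting and derive a cubic upper bound. Then we construct linear points with prescribed Chern numbers up to the same order. Finally, we find the exact range of the lowest-band Chern number at a five-fold point and give a lattice model. The five-fold section adapts the signature method of Arnold and Khovanskii [7] and uses a theorem of Brysiewicz, Kozhasov and Kummer [8].

## 2. The $n$-Fold Degenerate Point

Consider
$$H(\mathbf k)=k_1A_1+k_2A_2+k_3A_3,\tag{1}$$
with Hermitian $n\times n$ matrices $A_i$. We call $H$ a *linear $n$-fold point* if its eigenvalues $E_1<\dots<E_n$ are distinct for all $\mathbf k\ne0$. Let $P_j(\mathbf k)$ be the projector on band $j$, and $C_j$ its Chern number on the unit sphere $S^2$. As in [3], the lower band of $\mathbf k\cdot\boldsymbol\sigma$ has Chern number $+1$. The monopole charge of gap $j$, between bands $j$ and $j+1$, is
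$$\nu_j=C_1+\dots+C_j .$$
Since $H(-\mathbf k)=-H(\mathbf k)$, we have the reflection rule $C_{n+1-j}=-C_j$, or $\nu_{n-j}=\nu_j$. Thus the *charge vector* $(\nu_1,\dots,\nu_d)$, with $d=\lfloor n/2\rfloor$, determines all Chern numbers. Complex conjugation of $H$ reverses its sign. The simplest model, $\mathbf k\cdot\mathbf S$ with $n=2S+1$, has $C_j=n+1-2j$ and $\nu_j=j(n-j)$.

We use two standard facts [9].

**(F1) Weyl points.** Let $\mathcal H$ be a smooth Hermitian family on a compact oriented three-manifold, nondegenerate on the boundary. At a twofold degeneracy $p$, compress $E-\mathcal H$ to its kernel at $p$ and expand in $I,\sigma_1,\sigma_2,\sigma_3$. Let $J_p$ be the Jacobian of the four coefficients with respect to $E$ and the three parameters. Its sign does not depend on the basis of the kernel. If $J_p\neq0$, then $p$ is a Weyl point, and its chirality $q_p$ is $\operatorname{sgn}J_p$ times a universal sign. A generic family has only Weyl points. In that case the Chern number of the lowest $j$ bands over the boundary is the sum of the chiralities in gap $j$.

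**(F2) Zeros.** For a fixed vector $V$, the map $\mathbf k\mapsto P_j(\mathbf k)V$ is a section of band $j$. If it is nonzero on the boundary of a region $D\subset S^2$, let $N_j(D)$ be its signed number of zeros in $D$. Then $N_j(S^2)=C_j$. Under deformations that keep the sections nonzero on $\partial D$, these counts change only at degeneracies. A Weyl point in gap $j$ changes $N_j$ by $q_p$ and $N_{j+1}$ by $-q_p$. For (1) we have $N_{n+1-j}(-D)=-N_j(D)$.

**Proposition 1.** Every linear $n$-fold point satisfies
$$\sum_{j=1}^n|C_j|\le n(n-1)^2 .\tag{2}$$
In particular, $|C_j|$ and $|\nu_j|$ are at most $n(n-1)^2/2$. If $n$ is even, then $\nu_{n/2}\equiv n/2\pmod2$.

*Proof.* For generic $V,V'$, the sections $P_jV$ and $P_jV'$ have nondegenerate and disjoint zeros, at least $2|C_j|$ in all. The polynomial $g=V^\dagger\operatorname{adj}(E-H)V'$ has degree $n-1$. On band $j$ it equals $V^\dagger P_jV'\prod_{i\ne j}(E_j-E_i)$. Each zero therefore gives a nondegenerate solution of
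$$\det(E-H)=\operatorname{Re}g=\operatorname{Im}g=0$$
in $\mathbb{RP}^3$, and each solution comes from at most two zeros. Bézout's theorem gives (2).

For the parity rule, join $H$ to $\mathbf k\cdot\mathbf S$ by a generic path of linear Hamiltonians. The Weyl points in gap $n/2$ come in antipodal pairs, so $\nu_{n/2}\equiv n^2/4\equiv n/2 \pmod 2$. ∎

Our examples come from opening the degeneracies of real Hamiltonians. Let $Q_0(\mathbf k)$ be a smooth real symmetric family on $S^2$. Call a twofold degeneracy a *node* if the three entries of the compression of $E-Q_0$ have nonzero Jacobian with respect to $(E,\mathbf k)$. Fix a real basis $\Phi,\Psi$ of the degenerate plane, and let $o_p$ be the sign of this Jacobian.

**Lemma 2.** Suppose that all degeneracies of $Q_0$ are nodes. Let $A(\mathbf k)$ be real antisymmetric, with $t_p=\Phi^TA(p)\Psi\ne0$ at every node. Then $Q_0+i\delta A$ is nondegenerate for small $\delta>0$, and
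$$\nu_j=\tfrac12\sum_{p\text{ in gap }j}q_p,\qquad q_p=\pm\,o_p\operatorname{sgn}t_p,\tag{3}$$
with a universal sign. Suppose also that the sections of $Q_0$ defined by $V$ do not vanish near a node $p$ in gap $j$, except possibly at $p$. Then the counts in a small disc around $p$ are
$$N_j=c_p+q_p/2,\qquad N_{j+1}=c_p'-q_p/2,$$
where $c_p$ and $c_p'$ do not depend on $A$.

*Proof.* In the variables $(\mathbf k,\delta)$, each node is a Weyl point of chirality $q_p$. There are no other degeneracies for small $|\delta|$. Hence $\nu_j(\delta)-\nu_j(-\delta)=\sum q_p$, while conjugation gives $\nu_j(-\delta)=-\nu_j(\delta)$. This proves (3).

The perturbations with a given sign of $t_p$ form a convex set, so the local counts depend only on that sign. Reversing the sign changes them as in (F2). ∎

## 3. New Topological Properties of the $n$-Fold Degenerate Point

**Theorem 3.**

(a) For $n\ge4$, every integer of absolute value at most $3\lfloor(n+2)/6\rfloor^3+1$ is the Chern number of the lowest band of a linear $n$-fold point.

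(b) Let $(\nu_1,\dots,\nu_d)$ be any integer vector that obeys the parity rule of Proposition 1 and satisfies
$$\sum_{j=1}^d|\nu_j|\le\lfloor n/12\rfloor^3-2n^2 .\tag{4}$$
Then it is the charge vector of a linear $n$-fold point.

(c) For each band $j\ne(n+1)/2$, the maximum of $|C_j|$ lies between $n^3/1728-O(n^2)$ and $n^3/2$. The same holds for the maximum of $|\nu_j|$ in each gap. The number of distinct charge vectors is $n^ne^{O(n)}$.

We build a quadratic model with cubically many nodes and control their signs. We then make the model linear and move its charges to the desired gaps. Each small parameter is chosen after all earlier ones are fixed.

### 3.1 A quadratic model

Fix $a\ge1$ and put $m=3a-1$. Choose $x_1,\dots,x_a$ and $y_1,\dots,y_a$ in $(1/4,1/2)$ so that the $a^2$ ratios $y_\beta/x_\alpha$ are distinct. Define the *cells*
$$U_{\alpha\beta}=\{\mathbf k\in S^2:\ |k_1-x_\alpha|<2r,\ |k_2-y_\beta|<2r\}.$$
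Take $r$ so small that the closed intervals of radius $2r$ around the $x_\alpha$ are disjoint and lie in $(1/4,1/2)$, and likewise for the $y_\beta$. Require also that $k_2/k_1$ has disjoint ranges on the closed cells. Each cell consists of two patches, exchanged by the mirror $k_3\to-k_3$.

**Lemma 4.** Let $w_{\alpha\beta}$ be any integers in $[-a,3a]$. There are a vector $V_0$ and a Hermitian $m\times m$ matrix $Q(\mathbf k)$, with polynomial entries of degree at most two, such that $Q$ is nondegenerate on $S^2$, the sections $P_jV_0$ vanish only in the cells, and
$$N_1(U_{\alpha\beta})=w_{\alpha\beta},\qquad N_2(U_{\alpha\beta})=-w_{\alpha\beta},\qquad N_j(U_{\alpha\beta})=0\quad(j>2).$$

*Proof. Step 1: two blocks.* Let $L(x)$ be the $a\times a$ tridiagonal matrix with diagonal entries $(x-x_\alpha)^2-r^2$ and off-diagonal entries $\gamma$. The following statements are immediate at $\gamma=0$ and persist for small $\gamma>0$.

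* The polynomial $\det L$ has $2a$ simple real roots $x_\alpha^u$, near $x_\alpha+ur$, where $u=\pm1$.
* At each root, $L$ is positive semidefinite with a one-dimensional kernel. A kernel vector $\phi_\alpha^u$ satisfies $\operatorname{sgn}\big(\phi^T\frac{dL}{dx}\phi\big)=u$.
* Any $2a$ real numbers can be written as $f(x_\alpha^u)\cdot\phi_\alpha^u$, with $f$ an affine vector function of $x$.

Since $\gamma\neq0$, the end components of $\phi_\alpha^u$ are nonzero. We scale its last component to 1. Define $R(y)$ in the same way from the $y_\beta$, with roots $y_\beta^v$ and kernel vectors $\chi_\beta^v$ whose first component is 1.

*Step 2: a chain.* Place $a-1$ sites between the two blocks. Number the last left site $0$, the middle sites $1,\dots,a-1$, and the first right site $a$. Write $e_l$ for the unit vector of site $l$. For small $\tau>0$ set
$$T(\mathbf k,z)=\big[L(k_1)\oplus I_{a-1}\oplus R(k_2)\big]-zI+\sum_{s=1}^a\Big(s\tau-\frac z3\Big)(e_{s-1}e_s^T+e_se_{s-1}^T).\tag{5}$$
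The matrix $G=-\partial_zT$ is positive definite, because the adjacency matrix of a path has norm less than 2. Hence $T=G^{1/2}(Q_0-z)G^{1/2}$, where $Q_0(\mathbf k)$ is real symmetric and of degree two.

A tridiagonal matrix with nonzero bonds has corank at most one. A degeneracy therefore requires $z=3s\tau$ for some $s$. There $T$ splits into a left part depending only on $k_1$ and a right part depending only on $k_2$, and both must be singular.

As $\tau\to0$, the left part tends to $L\oplus I$. Its determinant has degree at most $2a$, so it has exactly $2a$ roots, close to the $x_\alpha^u$. The left part is positive semidefinite at these roots. The same holds on the right. Thus $Q_0$ has exactly $8a^3$ degeneracies, all twofold and all in gap 1. They are labelled by $\alpha,u,\beta,v,s$ and $\zeta=\operatorname{sgn}k_3$.

Let $\Phi$ and $\Psi$ be the kernel vectors of the left and right parts, with $\Phi_0=\Psi_a=1$. On the two blocks they tend to $\phi_\alpha^u$ and $\chi_\beta^v$. The equations on the middle sites give
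$$\Phi_l=\tau^l\Big[\prod_{h=1}^{l}(s-h)+o(1)\Big]\ \ (0\le l<a),\qquad
\Psi_l=\tau^{a-l}\Big[\prod_{h=l+1}^{a}(s-h)+o(1)\Big]\ \ (0<l\le a).\tag{6}$$
In the compression of $T$, the entry $\Phi^TT\Phi$ depends only on $(k_1,z)$, and its $k_1$-derivative has sign $u$. The entry $\Psi^TT\Psi$ depends only on $(k_2,z)$, and its $k_2$-derivative has sign $v$. The remaining entry is $\Phi_{s-1}\Psi_s(s\tau-z/3)$, and $\Phi_{s-1}\Psi_s$ has sign $(-1)^{a-s}$. The coordinates $(k_1,k_2)$ have orientation $\zeta$ on the sphere.

The Jacobian is therefore triangular and nonzero, so every degeneracy is a node. For a perturbation of $T$ by $i\delta A$, Lemma 2 gives
$$q=\kappa\,\zeta uv(-1)^s\operatorname{sgn}t,\qquad t=\Phi^TA\Psi,\tag{7}$$
where the sign $\kappa$ is the same at all nodes.

*Step 3: choosing the signs.* Take $A=\mathcal A-\mathcal A^T$, where
$$\mathcal A=k_3\sum_{l=1}^{a}\tau^lf_l(k_1)e_l^T+k_3\sum_{l=0}^{a-1}\tau^{a-l}e_l\,g_l(k_2)^T+\tau^aK(k_1,k_2).$$
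Here $f_l$ and $g_l$ are affine vector functions supported on the left and right blocks, respectively. The matrix $K$ has its rows in the left block and its columns in the right block. Its entries are spanned by $1,k_1,k_2,k_1k_2$. All entries of $A$ have degree at most two.

We have $\Psi^T\mathcal A\Phi=0$. By (6),
$$\lim_{\tau\to0}\tau^{-a}t=k_3\sum_{l=1}^a(f_l\cdot\phi_\alpha^u)\prod_{h>l}(s-h)+k_3\sum_{l=0}^{a-1}(g_l\cdot\chi_\beta^v)\prod_{h\le l}(s-h)+(\phi_\alpha^u)^TK\chi_\beta^v,\tag{8}$$
evaluated at $k_1=x_\alpha^u$ and $k_2=y_\beta^v$. In each sum the products have degrees $0,\dots,a-1$ in $s$, so they span all functions on $\{1,\dots,a\}$. By Step 1, the first sum can be any function of $(\alpha,u,s)$, and the second any function of $(\beta,v,s)$. The last term can be any function of $(\alpha,u,\beta,v)$.

Choose integers $b=b_{\alpha\beta}^{uv}\in\{0,\dots,a\}$. Set the two sums equal to $-\kappa(-1)^ss(1+u)$ and $-\kappa(-1)^ssv$. Choose the last term so that (8) becomes
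$$|k_3|\Big[-\kappa\zeta(-1)^s\,s\,(1+u+v)+\big(a-b+\tfrac12\big)|1+u+v|\Big].$$
This is never zero, so it gives the sign of $t$ for small $\tau$.

If $s\le a-b$, then $t>0$ for both values of $\zeta$, and the two chiralities (7) cancel. For each of the other $b$ values of $s$, both chiralities equal $-uv\operatorname{sgn}(1+u+v)$. This is $-1$ for $u=v=1$ and $+1$ otherwise. Hence
$$\tfrac12\sum_{p\in U_{\alpha\beta}}q_p=b^{+-}_{\alpha\beta}+b^{-+}_{\alpha\beta}+b^{--}_{\alpha\beta}-b^{++}_{\alpha\beta},$$
which we can make equal to $w_{\alpha\beta}$. Put $Q=Q_0+i\delta G^{-1/2}AG^{-1/2}$, with $\delta>0$ small.

*Step 4: the zeros.* Let $V_0=G^{-1/2}(e_{\rm first}+ie_{\rm last})$, using the two end sites of the whole matrix. At most one bond of $T$ vanishes at a time. So a nonzero null vector of $T$ cannot vanish at both ends. A simple eigenvector of $Q_0$ can be taken real, and it therefore has nonzero overlap with $V_0$.

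For small $\delta$, zeros thus occur only in bands 1 and 2, near the nodes. The mirror $k_3\to-k_3$ preserves $Q_0$ and reverses orientation. The constants $c_p,c_p'$ of Lemma 2 are the averages of the counts for the two signs of $t_p$, so they cancel between mirror partners. This leaves the stated counts. ∎

### 3.2 Linearization

Let $Q$ be any Hermitian $m\times m$ matrix polynomial of degree at most two that is nondegenerate on $S^2$. Using $|\mathbf k|=1$, write $Q=\sum k_iQ_i+\sum k_ik_lQ_{il}$ with Hermitian coefficients. Define the linear $2m\times2m$ Hamiltonian
$$H_0(\mathbf k)=\mathbf k\cdot\boldsymbol\sigma\otimes I+\varepsilon\Big(\sum_ik_i\,I\otimes Q_i-\sum_{i,l}k_i\,\sigma_l\otimes Q_{il}\Big).\tag{9}$$
Let $p_-(\mathbf k)$ be the lower projector of $\mathbf k\cdot\boldsymbol\sigma$. In that state $\langle\sigma_l\rangle=-k_l$, so the bracket in (9) compresses to $Q(\mathbf k)$ on the lower $m$ levels.

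Degenerate perturbation theory applies uniformly on $S^2$. For small $\varepsilon>0$, the lower $m$ levels are distinct, and their projectors tend to $p_-\otimes P_j^Q$ as $\varepsilon\to0$. The upper $m$ levels are their antipodal images. Thus $H_0$ is a linear $2m$-fold point, with $C_j=1+C_j(Q)$ for $j\le m$.

*Proof of Theorem 3(a).* Take $a=\lfloor(n+2)/6\rfloor$, so that $3a-1\le d$. Enlarge the matrix of Lemma 4 to size $d$ by adding decoupled levels at large distinct constant energies, and apply (9). If $n$ is odd, add a decoupled level at zero energy. Then $C_1=1+\sum w_{\alpha\beta}$, which takes every integer value from $1-a^3$ to $1+3a^3$. Conjugation gives the opposite values. ∎

### 3.3 Moving the charges to other gaps

Apply (9) to the matrix of Lemma 4. Take $V=\xi\otimes V_0$, where $\sigma_2\xi=\xi$. The section $p_-\xi$ vanishes only at $(0,1,0)$. Let $D$ be a small disc around that point, on whose closure $k_2-\theta k_1>0$ for all $\theta\in[0,2]$.

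For small $\varepsilon$, all zeros of the sections $P_jV$ lie in
$$\mathcal U=D\cup(-D)\cup\bigcup_{\alpha,\beta}\big(U_{\alpha\beta}\cup(-U_{\alpha\beta})\big).$$
The counts in the cells are those of Lemma 4. In $D$ the count is 1 for $j\le m$ and 0 for $j>m$.

**Lemma 5.** Let $H$ be a linear $n$-fold point whose sections $P_jV$ vanish only in $\mathcal U$. Let $\ell=k_2-\theta k_1$, with $\theta\in[0,2]$, be nonzero on the closure of $\mathcal U$. Let $\omega=k_1\pm ik_3$. For large $\Lambda$ and small $\mu>0$,
$$\widetilde H=\begin{pmatrix}H&\mu\omega V\\ \mu\bar\omega V^\dagger&-\Lambda\ell\end{pmatrix}\tag{10}$$
is a linear $(n+1)$-fold point. Its sections defined by the last basis vector vanish only in $\mathcal U$. On each of the regions making up $\mathcal U$, with $\iota$ the winding number of $\omega$ along its boundary,
$$\widetilde N_1=0,\quad\widetilde N_{j+1}=N_j+\iota\quad(\ell>0);\qquad\qquad\widetilde N_{n+1}=0,\quad\widetilde N_j=N_j+\iota\quad(\ell<0).$$

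*Proof.* An eigenvector with zero last component has the form $(\psi,0)$, where $\psi$ is an eigenvector of $H$ and $\bar\omega V^\dagger\psi=0$. This is impossible outside $\mathcal U$. A degenerate eigenspace would contain such a vector. So outside $\mathcal U$ the spectrum is simple and the sections are nonzero.

Choose $\Lambda$ so that $\Lambda|\ell|>\|H\|$ on the closure of $\mathcal U$. There, for small $\mu$, the spectrum is simple and the new level is the lowest or the highest, according to the sign of $\ell$. Its section is close to the last basis vector and has no zeros. The section of the band that continues band $j$ is
$$\frac{\mu\,\omega\,P_jV}{E_j+\Lambda\ell}+O(\mu^2),$$
which has $N_j+\iota$ zeros, counted with sign. ∎

*Proof of Theorem 3(b).* Take $a=\lfloor n/12\rfloor$. Apply Lemma 5 to $H_0$ a total of $J=n-2m\ge n/2$ times, with slopes $\theta_1,\dots,\theta_J$ and with $\omega$ alternating between $k_1+ik_3$ and $k_1-ik_3$.

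On $D$ we always have $\ell>0$, and $\iota$ alternates between $1$ and $-1$. Each final count $N_j(D)$ is an initial count, 0 or 1, plus a sum of consecutive values of $\iota$. Hence $|N_j(D)|\le2$. The discs $\pm D$ thus contribute a vector $\nu^0$ with $|\nu_j^0|\le4j$ and $\sum_{j\le d}|\nu_j^0|\le n^2$. This vector does not depend on the $w_{\alpha\beta}$ or on the slopes. It obeys the parity rule, because it is the charge vector when all $w_{\alpha\beta}$ vanish.

On a cell, $\iota=0$. Suppose that exactly $g-1$ of the $\theta_i$ lie below the cell's range of $k_2/k_1$. Its counts then end as $w_{\alpha\beta}$ in band $g$ and $-w_{\alpha\beta}$ in band $g+1$. Together with its antipode, the cell adds $w_{\alpha\beta}$ to $\nu_g$ and to $\nu_{n-g}$. If $g=n/2$, it adds $2w_{\alpha\beta}$ to $\nu_g$.

The ranges of $k_2/k_1$ are disjoint, and $J\ge d$. So the $\theta_i$ can be placed to distribute the $a^2$ cells among the gaps $1,\dots,d$ in any desired numbers. Since each $w_{\alpha\beta}$ can be any integer in $[-a,a]$, it suffices to give gap $g$ a total of $\lceil|\nu_g-\nu_g^0|/a\rceil$ cells. By (4), the number of cells needed is at most
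$$\frac{a^3-n^2}{a}+\frac n2\le a^2 .$$
Set $w_{\alpha\beta}=0$ on the unused cells. ∎

*Proof of Theorem 3(c).* For the maxima, use (2) and apply (b) to a vector with one large entry. The other entries are zero, except for an entry 1 in gap $n/2$ when parity requires it.

For the count, the region (4) contains a cube of side $cn^2$ in dimension $d$, for some $c>0$ and all large $n$. This gives at least $n^ne^{-O(n)}$ vectors. By (2), there are at most $2^d\binom{n^3+d}{d}=n^ne^{O(n)}$ possibilities for $(C_1,\dots,C_d)$. ∎

Table 1 compares the values for the lowest band. Its first row is proved in the next section.

TABLE 1: Chern number of the lowest band at a linear $n$-fold point.

| $n$ | Spin model | Every integer is realized up to | Upper bound |
|---|---|---|---|
| 5 | 4 | 8 | 8 |
| 10 | 9 | 25 | 405 |
| 16 | 15 | 82 | 1800 |
| 100 | 99 | 14740 | 490050 |

## 4. New Topological Properties of the Five-Fold Degenerate Point

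For $n=5$ the Chern numbers are $(C_1,C_2,0,-C_2,-C_1)$, with $C_1=\nu_1$ and $C_2=\nu_2-\nu_1$.

**Theorem 6.** Every linear five-fold point satisfies
$$|\nu_1+\nu_2|\le10,\qquad|3\nu_1-\nu_2|\le25 .\tag{11}$$
Every integer pair with $|\nu_1|+|\nu_2|\le8$ occurs. Consequently $C_1$ takes exactly the values $-8,\dots,8$, and the number of charge vectors is between 145 and 267.

The last sentence follows from the first two. Adding the inequalities (11) gives $4|\nu_1|\le35$, and the two regions contain 267 and 145 integer points, respectively. For example, the Chern numbers $(8,-8,0,8,-8)$ occur.

### 4.1 The inequalities

Change $H$ slightly, which preserves its Chern numbers, and take a generic Hermitian matrix $B$. For $x=(E,\mathbf k)\in\mathbb C^4$ put
$$M(x)=E-H(\mathbf k)-B .$$
The variety of $5\times5$ matrices of rank at most 3 has codimension 4 and degree 50. Its ideal is generated by the $4\times4$ minors, and its coordinate ring is Cohen–Macaulay [10; see also 6].

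Hermitian matrices are Zariski dense, and the coefficient of $E$ can be normalized by left multiplication. So our choice is generic in the complex sense. The set $Z=\{x:\operatorname{rank}M(x)\le3\}$ then consists of 50 transversal points of rank 3, with none at infinity. By the Cohen–Macaulay property, the homogeneous ideal of $Z$ is generated by quartics. Thus *no nonzero polynomial of degree at most 3 vanishes on $Z$.*

The real points of $Z$ are the Weyl points of $H+B$. Applying (F1) to a large ball shows that their chiralities in gap $j$ sum to $\nu_j$.

At $p\in Z$ choose $X,Y\in SL_5(\mathbb C)$ with $XM(p)Y=0_2\oplus M_p'$. Let $J_p$ be the Jacobian of the Pauli coefficients of the upper $2\times2$ block of $XM(x)Y$. Put $\lambda_p=1/\big(J_p(\det M_p')^2\big)$. We claim that
$$\sum_{p\in Z}\lambda_p\,g(p)=0\qquad\text{for every polynomial }g\text{ of degree at most }5.\tag{12}$$

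We use the residue theorem for vector bundles [11]. It concerns a rank-$N$ bundle $\mathcal E$ on a compact complex $N$-fold with canonical bundle $\Omega$. If a holomorphic section $s$ of $\mathcal E$ has only simple zeros, then $\sum\psi(p)/\det Ds(p)=0$ for every holomorphic section $\psi$ of $\Omega\otimes\det\mathcal E$.

Take the ten-fold $\mathbb P^4\times\mathrm{Gr}(2,5)$, with tautological plane $\mathcal K$. Let $\mathcal E=\operatorname{Hom}(\mathcal K,\mathbb C^5)\otimes\mathcal O(1)$ and $s=M(x)|_{\mathcal K}$. The zeros of $s$ are the pairs $(p,\ker M(p))$. The canonical bundle of the Grassmannian is $(\det\mathcal K)^5$, equivariantly under $SL_5$. Hence $\Omega\otimes\det\mathcal E=\mathcal O_{\mathbb P^4}(5)$.

In the chart where $\mathcal K$ is spanned by the columns of $Y\binom{I}{W}$, the derivative of $Xs$ with respect to $(x,W)$ is block triangular. Its determinant is a universal constant times $J_p(\det M_p')^2$. This proves (12).

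At $\bar p$ we may use $(Y^\dagger,X^\dagger)$, so $\lambda_{\bar p}=\bar\lambda_p$. At a real point we may take $X=Y^\dagger$ unitary. The sign of $\lambda_p$ is then the chirality, up to a universal sign.

For $i=0$ and $i=2$, define a nondegenerate Hermitian form on $\bigoplus_{p\in Z}\bigwedge^i\big(\mathbb C^5/\ker M(p)\big)$ by
$$h_i(\eta,\eta')=\sum_{p\in Z}\lambda_p\;\eta_{\bar p}^\dagger\,\big({\textstyle\bigwedge^i}M(p)\big)\,\eta_p' .$$
A pair of nonreal points contributes zero to the signature. At a real point, $M_p'$ is definite in gaps 1 and 4, and indefinite in gaps 2 and 3. The signature of $\bigwedge^2M_p'$ is $3$ in the first case and $-1$ in the second. Therefore
$$|\operatorname{sign}h_0|=2|\nu_1+\nu_2|,\qquad|\operatorname{sign}h_2|=2|3\nu_1-\nu_2| .$$

The form $h_0$ has dimension 50. By (12), the polynomials of degree at most 2 give an isotropic subspace. It has dimension 15, since none of them vanishes on $Z$ unless it is zero. So $|\operatorname{sign}h_0|\le50-30=20$.

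The form $h_2$ has dimension 150. By (12), the affine maps $\eta:\mathbb C^4\to\bigwedge^2\mathbb C^5$ give an isotropic subspace. If such a map has zero image in the direct sum, then $(\bigwedge^2M)\eta$ has degree at most 3 and vanishes on $Z$. It is then identically zero, and so $\eta=0$. The subspace thus has dimension 50, and $|\operatorname{sign}h_2|\le150-100=50$. This proves (11). ∎

### 4.2 Realization

Now let $M(x)$ be a symmetric $5\times5$ matrix of linear forms in four variables. Generically it has rank 3 at 20 points of $\mathbb{CP}^3$, this being the degree of the symmetric rank-3 variety [10]. Each such point $p$ defines, up to scale, a linear functional
$$t_p(A)=A(p)|_{\ker M(p)}$$
on antisymmetric matrices $A(x)$ of linear forms.

**Lemma 7.** For generic $M$, any 16 of these 20 functionals are linearly independent.

*Proof.* We first give one example of 16 independent functionals. Take six linear forms $\ell_i$, any four of which are independent. Let $M$ be the quadratic form $\sum\ell_i(x)f_i^2$ on $\{f\in\mathbb C^6:\sum f_i=0\}$. A vector $f$ lies in the kernel exactly when $\ell_if_i$ is independent of $i$.

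The corank therefore reaches two exactly at the 20 points $p_{ijl}$ where three forms vanish. There the kernel consists of the vectors supported on $\{i,j,l\}$, and
$$t_{ijl}=(A_{ij}+A_{jl}+A_{li})(p_{ijl}).$$
A relation $\sum c_{ijl}t_{ijl}=0$ implies $\sum_l\pm c_{ijl}\,p_{ijl}=0$ for each pair $i,j$. The four vectors in this sum are pairwise independent. So if two of its coefficients vanish, all four vanish.

Suppose that $c$ vanishes on the four triples in $\{1,2,3,4\}$. Applying this observation to the pairs within $\{1,2,3,4\}$, and then to the pairs $\{i,5\}$ with $i\le4$, gives $c=0$. The other 16 functionals are therefore independent.

The 20 distinct points are transversal, so independence persists under small changes of $M$. The monodromy group of the points of a general linear section of an irreducible complex variety is the full symmetric group [12]. Hence the space of generic $M$ together with 16 ordered points is irreducible. Dependence occurs only on a proper subvariety of it, and the lemma follows. ∎

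We use the following theorem [8], whose published proof rests on certified numerical examples. *For all even $\rho,\sigma$ with $0\le\sigma\le\rho\le20$ and $\rho\ge2$, there is a real $M$ that is positive definite somewhere and has exactly 20 complex projective points of corank two, of which $\rho$ are real and $\sigma$ are real and semidefinite.*

Given $|\nu_1|+|\nu_2|\le8$, take $\rho=16$ and $\sigma=2|\nu_1|$. This type is stable under small real perturbations, so we may assume that Lemma 7 holds. After a congruence and a change of variables, $M=E-H_{\mathbb R}(\mathbf k)$. Each real point gives two antipodal nodes of $H_{\mathbb R}$. They lie in gaps 1 and 4 if the point is semidefinite, and in gaps 2 and 3 otherwise. Gap 1 thus contains $2|\nu_1|$ nodes, and gap 2 contains $16-2|\nu_1|\ge2|\nu_2|$ nodes.

By Lemma 7, a real $A(x)$ can give the 16 numbers $t_p$ any signs. We can remove its coefficient of $E$ by subtracting a matrix $XM-MX^T$, which changes no $t_p$. By (3), the signs can be chosen so that $H_{\mathbb R}+i\delta A$ has charge vector $(\nu_1,\nu_2)$. This completes the proof of Theorem 6. ∎

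### 4.3 A cubic lattice

The lattice substitution used in [3] applies to every model above. For a linear $n$-fold point (1), set
$$H_{\rm lat}(\mathbf k)=A_1\sin k_x+A_2\sin k_y+A_3(\cos k_x+\cos k_y+\cos k_z-2).\tag{13}$$
This describes atoms with $n$ internal states and nearest-neighbor hopping. The three coefficients vanish together only at $(0,0,\pm\pi/2)$, where their Jacobian is $\mp1$. The bands therefore touch only at these two points. Both are linear $n$-fold points, with Chern numbers $\mp C_j$.

## 5. Conclusion

The largest Chern numbers at a linear $n$-fold point have order $n^3$. Below the cubic threshold (4), the reflection and parity rules are the only restrictions on the monopole charges. At a five-fold point, the lowest band can carry Chern number 8, twice the spin-2 value, and no linear coupling gives more.

These results have limits. The constants in the cubic bounds do not match, and (4) is nonempty only for large $n$. For $n=5$, we have not decided all pairs between the two regions of Theorem 6. The upper bounds cover any number of spin-tensor couplings, but the examples use general Hermitian couplings, not only tensors of rank two. They also involve several small parameters, so their gaps can be narrow, and we do not claim that a crystal symmetry protects them.
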